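# Self-dual Einstein Hermitian metrics as quotients: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyer, Calderbank, Galicki and Piccinni showed that every self-dual Einstein Hermitian metric of nonzero scalar curvature is locally a quaternion Kähler quotient of $\mathbb HP^2$, $\mathbb H\mathcal H^2$ or $\mathbb H\mathcal H^{1,1}$. We prove this by computing the curvature of one $3\times3$ quaternionic connection, without classifying metrics or adjoint orbits. The same formalism gives a self-contained proof of their formula for the hyperbolic eigenfunction of a toric quotient. We end with a short account of the complete quotients of $\mathbb H\mathcal H^2$.

## Introduction

The reduction procedure of Galicki and Lawson [GL] produces self-dual Einstein (SDE) metrics from linear algebra. Its smallest nontrivial instances are the quotients, by a one-parameter group, of the quaternionic projective plane $\mathbb HP^2$, the hyperbolic plane $\mathbb H\mathcal H^2$ and the indefinite plane $\mathbb H\mathcal H^{1,1}$. Apostolov and Gauduchon [AG] found that the quotients of the first two are *Hermitian*: they carry orthogonal complex structures inducing the orientation for which $W^-=0$.

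Boyer, Calderbank, Galicki and Piccinni [BCGP] studied all three spaces and concluded that the construction is exhaustive: locally, every SDE Hermitian metric of nonzero scalar curvature is such a quotient. We take this as their main theorem. It is announced in their introduction and argued in their §8.7 by comparing two classifications.

On one side, Derdziński's theorem [Der] replaces the Einstein metric by a self-dual Kähler metric, and Bryant [Bry] classifies these by adjoint orbits in $\mathfrak{su}(1,3)$. On the other, the quotients are listed by adjoint orbits in $\mathfrak{sp}(3)$ and $\mathfrak{sp}(1,2)$, following Burgoyne and Cushman [BC]. The lists are then matched case by case, using a flat CR structure on the momentum zero set and a real form of the Klein correspondence. We know of no other proof.

In this paper we keep only the first step, Derdziński's theorem. From the Levi-Civita connections of the Einstein and Kähler metrics we form a $3\times3$ matrix of quaternionic 1-forms. Its curvature is the Kähler form times an endomorphism, which is parallel by the Bianchi identity. This endomorphism generates the required group, and a flat frame maps the manifold into the momentum zero set (Theorem 2.2).

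The device of flattening a connection whose curvature is a multiple of a symplectic form is known. It underlies the treatment of Bochner–Kähler metrics by Cahen and Schwachhöfer [CS], and such connections are studied under the name *symplectically flat* by Eastwood and Slovák [ES] and by Tseng and Zhou [TZ]. The new ingredient is the particular connection (2.3).

The other general result of [BCGP] is their Theorem 8.1, which identifies the Calderbank–Pedersen eigenfunction [CP] of a toric quotient with the ambient quadratic form. Its proof quotes a determinant formula from the analysis of the Swann bundle in [CP]. In Section 3 we derive the theorem from the formula for the metric alone. Section 4 recovers the completeness and topology of the quotients of $\mathbb H\mathcal H^2$. There the gain is only in length, and the slices for the noncompact groups are those of [BCGP].

## 1. Quaternionic Coframes and Quotients

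We write an oriented orthonormal coframe of a Riemannian 4-manifold as $\theta=\theta_0+i\theta_1+j\theta_2+k\theta_3$, so that $g=|\theta|^2$. Any other such coframe is locally $p\theta q$, where $p,q$ are $Sp(1)$-valued. The components of the imaginary 2-forms $\theta\wedge\bar\theta$ and $\bar\theta\wedge\theta$ are frames of $\Lambda^+$ and $\Lambda^-$ respectively. The Levi-Civita connection is the unique pair $(\alpha,\omega)$ of $\operatorname{Im}\mathbb H$-valued 1-forms with
$$d\theta+\alpha\wedge\theta+\theta\wedge\omega=0. \tag{1.1}$$
Let $\mathcal R$ be the curvature operator on 2-forms, applied componentwise. Its diagonal blocks on $\Lambda^\pm$ are $s/12+W^\pm$, and its off-diagonal blocks are the tracefree Ricci tensor [Bes]. In this notation
$$R^\alpha:=d\alpha+\alpha\wedge\alpha=\tfrac14\mathcal R(\theta\wedge\bar\theta),\qquad R^\omega:=d\omega+\omega\wedge\omega=\tfrac14\mathcal R(\bar\theta\wedge\theta).$$
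Hence $g$ is SDE with scalar curvature $s=48\varepsilon$, where $\varepsilon=\pm1$, if and only if
$$d\omega+\omega\wedge\omega=\varepsilon\,\bar\theta\wedge\theta. \tag{1.2}$$
The following standard fact saves us from checking (1.1).

**Lemma 1.1:** *If an imaginary 1-form $\omega$ satisfies (1.2) for a coframe $\theta$, then it is the form $\omega$ of (1.1). In particular $|\theta|^2$ is SDE with $s=48\varepsilon$.*

*Proof.* Put $\Theta=\bar\theta\wedge\theta$. Both forms satisfy $d\Theta+\omega\wedge\Theta-\Theta\wedge\omega=0$, one by the Bianchi identity and the other by (1.1). So their difference $\gamma$ has $\gamma_a\wedge\Theta_b=\gamma_b\wedge\Theta_a$ for $a,b=1,2,3$. The Hodge star turns this into $I_b\gamma_a=I_a\gamma_b$, where the $I_a$ are the anticommuting complex structures defined by the $\Theta_a$. Therefore $\gamma_1=-(I_2I_1I_3)^2\gamma_1=-\gamma_1$, and $\gamma=0$. ∎

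Let $V$ be a right $\mathbb H$-vector space of dimension $n+1$ with a nondegenerate Hermitian form $\langle\,,\rangle$, conjugate-linear in the first variable. The non-null lines of $V$ carry a semi-quaternion Kähler metric, given at $[u]$, with $\langle u,u\rangle=\pm1$, by restricting the form to $u^\perp$. For $n=2$, and up to overall sign, this is $\mathbb HP^2$ if $V$ is definite. If $V$ is indefinite, it is $\mathbb H\mathcal H^2$ where $u^\perp$ is definite and $\mathbb H\mathcal H^{1,1}$ elsewhere.

Let $G\subset Sp(V)$ be a connected Abelian group of dimension $n-1$, with Lie algebra $\mathfrak g$. Its momentum zero set is
$$N=\{u\in V:\langle u,Tu\rangle=0\text{ for all }T\in\mathfrak g\}.$$
For $S,T\in\mathfrak g$ the product $ST$ is self-adjoint, so $\langle Su,Tu\rangle=-\langle u,STu\rangle$ is real. Call $u\in N$ *regular* if this real form on $\mathfrak g$ is nondegenerate and $\langle u,u\rangle\ne0$. At a regular point we have an orthogonal splitting
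$$V=u\mathbb H\oplus(\mathfrak gu)\mathbb H\oplus e\mathbb H .$$
Changing the sign of the form if necessary, we take $\langle e,e\rangle=1$. The derivative of $\langle u,Tu\rangle$ is $X\mapsto2\operatorname{Im}\langle X,Tu\rangle$. Hence $N$ is smooth at $u$, with tangent space $u\mathbb H\oplus\mathfrak gu\oplus e\mathbb H$.

**Definition 1.2:** The *quotient* of the projective space of $V$ by $G$ is the local orbit space $M=G\backslash N/\mathbb H^*$ near a regular point. It carries the metric and orientation of $e\mathbb H$, taken where $\langle u,u\rangle=\pm1$.

Explicitly, a local section $u\colon M\to N$ with $\langle u,u\rangle=\varepsilon=\pm1$ satisfies
$$du=u\,\omega+Bu+e\,\theta, \tag{1.3}$$
where $\omega$ is imaginary, $B$ is $\mathfrak g$-valued, and $\theta$ is a coframe for the quotient metric. Conversely, a map from a 4-manifold to the regular part of $N$ which satisfies (1.3), with $\langle u,u\rangle=\varepsilon$ and $\theta$ a coframe, induces a local isometry from $|\theta|^2$ to the quotient.

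**Proposition 1.3** (cf. [GL]): *The forms in (1.3) satisfy (1.2). Thus the quotient is SDE with $s=48\varepsilon$.*

*Proof.* Since $\omega=\varepsilon\langle u,du\rangle$, we have
$$d\omega=\varepsilon\langle du\wedge du\rangle=-\omega\wedge\omega+\varepsilon\langle Bu\wedge Bu\rangle+\varepsilon\,\bar\theta\wedge\theta .$$
The middle term vanishes because $\langle Su,Tu\rangle$ is symmetric in $S,T$. Now apply Lemma 1.1. ∎

## 2. Self-Dual Einstein Hermitian Metrics

Apart from the standard curvature identities, we use one quoted result, which is also the starting point of [BCGP]. Part (a) is the Riemannian Goldberg–Sachs theorem, and is needed only for the converse in Theorem 2.2.

**Theorem 2.1** ([Der]; see [AG, Propositions 1 and 2]): *Let $(M,g)$ be a connected oriented Einstein 4-manifold.*

(a) *If $W^+$ has a repeated eigenvalue at every point, then $g$ locally admits a positively oriented orthogonal complex structure.*

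(b) *If $J$ is such a complex structure and $W^+\not\equiv0$, then there is a positive function $f$ such that $h=f^2g$ is Kähler for $J$, with scalar curvature $s_h=\varepsilon'f$ for a constant sign $\varepsilon'$.*

For any coframe put $\Phi=\theta_0\wedge\theta_1+\theta_2\wedge\theta_3$, the fundamental form of left multiplication by $i$. We write $\equiv$ for equality modulo quaternionic multiples of $\Phi$. Multiplying out gives
$$\bar\theta\wedge i\theta=-2\Phi,\qquad (i\theta)\wedge\overline{(i\theta)}=-\theta\wedge\bar\theta-4i\Phi\equiv-\theta\wedge\bar\theta. \tag{2.1}$$

**Theorem 2.2:** *Let $(M,g,J)$ be an SDE Hermitian 4-manifold of nonzero scalar curvature. Then, up to homothety, every point has a neighbourhood isometric to an open set in a quotient of $\mathbb HP^2$, $\mathbb H\mathcal H^2$ or $\mathbb H\mathcal H^{1,1}$ by a one-parameter group. Conversely, every such quotient is SDE and locally Hermitian.*

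*Proof.* Work on a small ball and scale $g$ so that $s=48\varepsilon$.

If $W^+\equiv0$, then $g$ has constant curvature. Give $\mathbb H^3$ the form $\operatorname{diag}(\varepsilon,1,1)$ and put $T(u_0,u_1,u_2)=(-\varepsilon u_1,u_0,0)$. For $u$ in the subspace $u_1=0$ with $u_0\neq0$, the vector $Tu=(0,u_0,0)$ is non-null and orthogonal to that subspace. So (1.3) holds along it with $B=0$, and the quotient is locally $\mathbb HP^1$ or $\mathbb H\mathcal H^1$, as required.

Otherwise take $f$, $h$ and $\varepsilon'$ from Theorem 2.1(b), and choose $\theta$ so that $J$ is left multiplication by $i$. Let $(\alpha,\omega)$ and $(\alpha',\omega')$ be the Levi-Civita connections of $\theta$ and $f\theta$. Put
$$\kappa=\sqrt{f^3/48},\qquad \beta=\kappa\,i\theta .$$

*Step 1: two consequences of the Kähler condition.* The operator $\mathcal R_h$ is symmetric and annihilates the orthogonal complement $\Phi^\perp$ of $\Phi$ in $\Lambda^+$. So $W^+_h=-s_h/12$ on $\Phi^\perp$, and $\mathcal R_h$ maps $\Lambda^-$ into $\Lambda^-\oplus\mathbb R\Phi$. Since $W^+_g=f^2W^+_h$, $W^-=0$ and $f^2s_h/48=\varepsilon'\kappa^2$, we get
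$$R^\alpha\equiv(\varepsilon-\varepsilon'\kappa^2)\,\theta\wedge\bar\theta,\qquad R^{\omega'}\equiv\varepsilon'\kappa^2\,\bar\theta\wedge\theta. \tag{2.2}$$

Next define an $\mathbb H$-valued function $\xi$ by $d\log f=\operatorname{Re}(\xi\bar\theta)$. Substitution in (1.1) confirms the usual formulae for a conformal change,
$$\alpha'=\alpha-\tfrac12\operatorname{Im}(\xi\bar\theta),\qquad\omega'=\omega-\tfrac12\operatorname{Im}(\bar\xi\theta).$$
As $J$ is parallel for $h$, the form $\alpha'$ commutes with $i$. Also $\beta$ is a constant multiple of $f^{1/2}\,i(f\theta)$. Equation (1.1) for $f\theta$ therefore gives $d\beta=\frac12d\log f\wedge\beta-\alpha'\wedge\beta-\beta\wedge\omega'$. By (2.1),
$$d\beta+\alpha\wedge\beta+\beta\wedge\omega'=\tfrac12\,\xi\bar\theta\wedge\beta=-\kappa\,\xi\,\Phi .$$

*Step 2: the connection.* Let $V=\mathbb H^3$ with the form $\operatorname{diag}(\varepsilon,\varepsilon',1)$, and consider the $\mathfrak{sp}(V)$-valued 1-form
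$$\Omega=\begin{pmatrix}\omega&0&-\varepsilon\bar\theta\\0&\omega'&-\varepsilon'\bar\beta\\ \theta&\beta&\alpha\end{pmatrix}. \tag{2.3}$$
Its curvature $R=d\Omega+\Omega\wedge\Omega$ is determined by six entries. By (1.1), (1.2), (2.1) and Step 1, they are
$$\begin{aligned}
R_{00}&=R^\omega-\varepsilon\,\bar\theta\wedge\theta=0,\\
R_{10}&=-\varepsilon'\bar\beta\wedge\theta=-2\varepsilon'\kappa\,\Phi,\\
R_{20}&=d\theta+\alpha\wedge\theta+\theta\wedge\omega=0,\\
R_{11}&=R^{\omega'}-\varepsilon'\bar\beta\wedge\beta\equiv0,\\
R_{21}&=d\beta+\alpha\wedge\beta+\beta\wedge\omega'\equiv0,\\
R_{22}&=R^\alpha-\varepsilon\,\theta\wedge\bar\theta-\varepsilon'\beta\wedge\bar\beta\equiv0.
\end{aligned}$$
The Kähler form $f^2\Phi$ is closed, so we may write it as $-d\vartheta$. We have shown that
$$R=-d\vartheta\;\tau,$$
where $\tau$ is an $\mathfrak{sp}(V)$-valued function whose first column is $(0,r,0)^t$, with $r$ real and nowhere zero.

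*Step 3: integration.* The Bianchi identity reads $d\vartheta\wedge(d\tau+[\Omega,\tau])=0$. In dimension four, wedging with a symplectic form is injective on 1-forms, so
$$d\tau+[\Omega,\tau]=0 .$$
It follows that $\Omega+\vartheta\tau$ has curvature $R+d\vartheta\,\tau=0$. Hence $\Omega+\vartheta\tau=A^{-1}dA$ for an $Sp(V)$-valued function $A$, and $T=A\tau A^{-1}$ is constant.

Let $u,v,e$ be the columns of $A$. The first columns of $TA=A\tau$ and $dA=A(\Omega+\vartheta\tau)$ are
$$Tu=v\,r,\qquad du=u\,\omega+\vartheta\,Tu+e\,\theta .$$
The first equation says that $u$ takes values in the regular part of the momentum zero set of $T$. The second is (1.3). So $g=|\theta|^2$ is locally the quotient metric for the group $\exp(\mathbb RT)$.

*The converse* (due to [AG]) follows by reading the same matrix backwards. A quotient is SDE by Proposition 1.3. In (1.3) write $B=\vartheta T$ and $Tu=vr$, with $r>0$ and $\langle v,v\rangle=\varepsilon'=\pm1$. Put $A=(u,v,e)$, $\tau=A^{-1}TA$ and $\Omega=A^{-1}dA-\vartheta\tau$. Then $\Omega$ has the shape (2.3) for some $\omega',\beta,\alpha$, and
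$$d\tau+[\Omega,\tau]=0,\qquad R=-d\vartheta\,\tau .$$
The $(2,0)$ entries of these equations say that $\beta r=\tau_{22}\theta$ and that $\alpha$ is the form in (1.1). At a given point, rotate $e$ so that $\tau_{22}/r=\kappa i$ with $\kappa\ge0$. The entry $R_{10}$ gives $d\vartheta\equiv0$, and then $R_{22}$ gives the first formula of (2.2). Thus $W^+$ has the repeated eigenvalue $-4\varepsilon'\kappa^2$, and Theorem 2.1(a) applies. ∎

**Remark 2.1:** The proof tells us which space occurs when $W^+\neq0$. If $s_h>0$, it is $\mathbb HP^2$ for $s>0$ and $\mathbb H\mathcal H^2$ for $s<0$. If $s_h<0$, it is $\mathbb H\mathcal H^{1,1}$. The last paragraph also shows that a quotient has constant curvature exactly when $\tau_{22}=0$, that is, when $T$ is singular.

**Example 2.3:** For the Fubini–Study and Bergman metrics we have $\xi=0$, $\kappa=1$ and $\varepsilon'=\varepsilon$, and
$$R=-2\varepsilon\,\Phi\begin{pmatrix}0&-1&0\\1&0&0\\0&0&i\end{pmatrix}.$$
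This matrix has square $-1$. We recover the familiar quotients of $\mathbb HP^2$ and $\mathbb H\mathcal H^{1,1}$ by the circle with weights $(1,1,1)$.

## 3. The Hyperbolic Eigenfunction of a Quotient

Let $F(\rho,\eta)$, $\rho>0$, solve $F_{\rho\rho}+F_{\eta\eta}=3F/4\rho^2$. Put $a=\sqrt\rho\,d\phi$, $b=(d\psi+\eta\,d\phi)/\sqrt\rho$ and $D=F^2-4\rho^2(F_\rho^2+F_\eta^2)$. Where $FD\neq0$, the metric *generated by* $F$ is [CP, Theorem 1.1]
$$g_F=\frac{D}{4F^2}\,\frac{d\rho^2+d\eta^2}{\rho^2}+\frac{\big((F-2\rho F_\rho)a-2\rho F_\eta b\big)^2+\big((F+2\rho F_\rho)b-2\rho F_\eta a\big)^2}{F^2D}.$$
We use this only as a definition. The metric is oriented by the coframe $\theta_F$ below, which makes it self-dual. The lift $\tilde F$ of $F$ to positive definite $2\times2$ matrices is defined by
$$\tilde F\big(t\,A(\rho,\eta)\big)=\sqrt t\,F(\rho,\eta),\qquad A(\rho,\eta)=\frac1\rho\begin{pmatrix}1&\eta\\ \eta&\rho^2+\eta^2\end{pmatrix},\qquad t>0 .$$

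Now let $V$ have any dimension and signature, and let $G$, $N$ and $M$ be as in Section 1. Suppose that $T_1,T_2\in\mathfrak{sp}(V)$ commute with each other and with $\mathfrak g$. Their momentum maps $x_\mu=\langle u,T_\mu u\rangle\in\operatorname{Im}\mathbb H$ have a Gram matrix $\Gamma(u)=(x_\mu\cdot x_\nu)$. The pullback of $\tilde F$ to $N$ is $\tilde F\circ\Gamma$.

**Theorem 3.1** ([BCGP, Theorem 8.1]): *Suppose that on a connected open set $U\subset M$ the oriented quotient metric is a constant multiple of $g_F$, with $\partial_\psi,\partial_\phi$ induced by $T_1,T_2$. Then, on the part of $N$ over $U$,*
$$\Gamma(u)=\frac{\langle u,u\rangle^2}{4F^2}\,A(\rho,\eta),\qquad\text{and hence}\qquad\tilde F(\Gamma(u))=\pm\tfrac12\langle u,u\rangle$$
*with a constant sign.*

*Proof.* Put $z=\rho+i\eta$ and $P=\sqrt\rho\,F$, and define
$$m=\frac{2\rho(F_\rho+iF_\eta)}F,\qquad\delta=1-|m|^2,\qquad\zeta=\frac{dz}{2\rho},$$
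$$\sigma=\frac{a+ib}F=\frac{z\,d\phi+i\,d\psi}P,\qquad\chi=\bar\sigma-\bar m\sigma,\qquad\nu=(\bar\partial-\partial)\log|P| .$$
Then $g_F=\delta|\zeta|^2+\delta^{-1}|\chi|^2$ and $\chi\wedge\bar\chi=-\delta\,\sigma\wedge\bar\sigma$.

We have $2\partial\log|P|=(1+\bar m)\zeta$ and $dz\wedge d\phi/P=\zeta\wedge(\sigma+\bar\sigma)$. The equation for $F$ says that $(\partial_\rho^2+\partial_\eta^2)\log|P|=\delta/4\rho^2$. Therefore
$$d\sigma+\nu\wedge\sigma=\zeta\wedge\chi,\qquad d\nu=\tfrac12\delta\,\zeta\wedge\bar\zeta .$$
Let $\varepsilon$ be the sign of $\delta$, and set
$$\omega_F=\tfrac12(\nu+\sigma j),\qquad\bar\theta_F=\tfrac12\big(|\delta|^{1/2}\zeta-\varepsilon|\delta|^{-1/2}\chi j\big).$$
(Up to conventions, $\omega_F$ is the connection used in [CP] to describe the Swann bundle.) Then $|\theta_F|^2=\varepsilon g_F/4$ and
$$d\omega_F+\omega_F\wedge\omega_F=\tfrac14\big(\delta\,\zeta\wedge\bar\zeta+\delta^{-1}\chi\wedge\bar\chi+2\,\zeta\wedge\chi j\big)=\varepsilon\,\bar\theta_F\wedge\theta_F .$$
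By Lemma 1.1, $|\theta_F|^2$ has scalar curvature $48\varepsilon$. By Proposition 1.3 it is therefore the quotient metric itself, and $\varepsilon$ is the sign of $\langle u,u\rangle$.

Locally, choose $u$ and $e$ in (1.3) over a surface on which $\phi,\psi$ are constant, and extend them by $\exp(\psi T_1+\phi T_2)$. Then $\theta=\langle e,du\rangle$ is independent of $\phi,\psi$, so $\theta_F=p\theta q$ with $p,q$ functions of $\rho,\eta$. Replacing $u$ by $uq$ and $e$ by $e\bar p$ makes $\theta=\theta_F$. Lemma 1.1 now gives $\omega_F=\omega=\varepsilon\langle u,du\rangle$. Evaluating on $\partial_\psi$ and $\partial_\phi$, we find
$$x_1=\frac{\varepsilon\,i}{2P}\,j,\qquad x_2=\frac{\varepsilon\,z}{2P}\,j .$$
Thus $\Gamma=A(\rho,\eta)/4F^2$ along the section. Since $\Gamma$ is $G$-invariant and $\Gamma(uq)=|q|^4\Gamma(u)$ for $q\in\mathbb H^*$, the first formula follows. It gives $\tilde F(\Gamma(u))=\frac12|\langle u,u\rangle|\,F/|F|$, and both $F$ and $\langle u,u\rangle$ have constant sign over $U$. ∎

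**Remark 3.1:** The function $F$ is real analytic, being a solution of an elliptic equation with analytic coefficients. So the identity $\tilde F\circ\Gamma=\pm\frac12\langle u,u\rangle$ continues, with the same sign, over any connected open subset of the smooth part of $N$ on which its left side is defined. In particular it persists across the null cone.

## 4. The Complete Quotients of $\mathbb H\mathcal H^2$

Let $Z\subset\mathbb H\mathcal H^2$ be the momentum zero set of $T\in\mathfrak{sp}(1,2)$. Suppose that $T$ induces a free and proper action of $S^1$ or $\mathbb R$ on $Z$. Then all points of $Z$ are regular, and the orbit space $M$ is SDE of negative scalar curvature by Proposition 1.3. It is complete, because $Z$ is a closed submanifold of a complete manifold and $Z\to M$ is a Riemannian submersion. It remains to decide freeness and find the topology for the generators considered in [BCGP, §§3–6].

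**Theorem 4.1:** *For the form $-|u_0|^2+|u_1|^2+|u_2|^2$, let $T=\operatorname{diag}(ip_0,ip_1,ip_2)$, where the $p_a$ are positive integers with no common factor and $p_1\ge p_2$. Put $d=2$ if they are all odd, and $d=1$ otherwise. Then $Z\ne\emptyset$ if and only if $p_1>p_0$. In that case the effective circle action is free if and only if $p_1=p_0+d$ and either $p_2\le p_0$ or $p_2=p_1$. For $p_2\le p_0$, $M$ is diffeomorphic to $\mathbb R^4$. For $p_2=p_1$, it is the disc bundle of degree $2p_1/d$ over $\mathbb CP^1$.*

*Proof.* Write $x_a=u_au_0^{-1}=z_a+jw_a$. The coordinates $z_a,w_a$ have weights $p_a-p_0$ and $-(p_a+p_0)$, and the kernel of the action has order $d$. The set $Z$ is given by
$$p_1\bar x_1ix_1+p_2\bar x_2ix_2=ip_0,\qquad|x_1|^2+|x_2|^2<1,$$
where $\bar xix=i(|z|^2-|w|^2)+2kzw$. The $i$-component forces $z_a\neq0$ for some $a$ with $p_a>p_0$. Conversely, for any such $a$, the point whose only nonzero coordinate is $z_a=\sqrt{p_0/p_a}$ lies in $Z$ and has stabilizer of order $p_a-p_0$. This proves both criteria.

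If $p_2\le p_0$, then $z_1>0$ is a global slice. For $|x_2|<1$, the vector $y=(ip_0-p_2\bar x_2ix_2)/p_1$ has positive $i$-component. So $\bar x_1ix_1=y$ has a unique solution on the slice, and it is smooth in $y$. Hence $M=\{x_2:|y|+|x_2|^2<1\}$. Along each ray, $|y|+|x_2|^2$ is a convex function of $|x_2|^2$ with initial value $p_0/p_1<1$. So $M$ is star-shaped.

If $p_2=p_1$, put $n=z/|z|\in S^3$. The equations give $w=c\,(-n_2,n_1)$ with $2|c|^2<1-p_0/p_1$. Thus $Z$ is $S^3$ times a disc, with weights $d$ on $n$ and $-2p_1$ on $c$. ∎

**Theorem 4.2:** *For the form $\bar v_0v_1+\bar v_1v_0+\bar v_2v_2$, let*
$$T=\begin{pmatrix}ip+\lambda&0&0\\-ic&ip-\lambda&ib\\ib&0&iq\end{pmatrix},\qquad p,q\in\mathbb R .$$
*In each of the following cases the action is free and proper.*

(i) *If $(\lambda,b,c)=(1,0,0)$, then $M\cong\mathbb R^4$.*

(ii) *If $(\lambda,b,c)=(0,0,1)$, then $M\cong\mathbb R^4$ for $p<0$, $M\cong S^1\times\mathbb R^3$ for $0\le p<|q|$, and $M$ is empty for $p\ge|q|$.*

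(iii) *If $(\lambda,b,c)=(0,1,0)$ and $q=p$, then $M\cong\mathbb R^4$.*

*Proof.* In the coordinates $y_a=v_av_0^{-1}$, the set $Z$ is given by
$$2\operatorname{Im}\big((ip-\lambda)y_1+iby_2\big)+q\,\bar y_2iy_2=ic,\qquad2\operatorname{Re}y_1+|y_2|^2<0 .$$
In the three cases the flow translates, at constant nonzero speed, $\log|\operatorname{Re}y_1|$, the $i$-component of $y_1$, and the $i$-component of $y_2$ respectively. So the action is free and proper, and any level set of that function is a global slice.

In (i), take the slice $2\operatorname{Re}y_1=-1$. The equation determines $\operatorname{Im}y_1$ from $y_2$, and $M$ is the ball $|y_2|<1$.

In (ii) and (iii), take the zero level and write $y_2=z+jw$. For $p\neq0$, the equation determines $y_1$ except for its $i$-component, and the inequality becomes
$$(1-q/p)|z|^2+(1+q/p)|w|^2<(2b\operatorname{Re}z-c)/p .$$
In (ii), this region is star-shaped for $p<0$, is $S^1\times\mathbb R^3$ for $0<p<|q|$, and is empty for $p\ge|q|$. In (iii), $z$ is real on the slice, so $M$ is a line times the solid paraboloid $|w|^2<z/p$.

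Finally let $p=0$. In (ii), $y_2$ runs over a circle, which is empty if $q=0$, and $y_1$ over a half-space of $\mathbb R^3$. In (iii), $y_2=0$ and $y_1$ runs over a half-space of $\mathbb H$. ∎

**Remark 4.1:** The centralizer of $T$ acts on $M$ by isometries, and this gives the symmetry groups listed in [BCGP]. By Remark 2.1, $M$ has constant curvature in case (i) with $q=0$ and in case (iii) with $p=0$. We have not repeated the identification of the $U(2)$-invariant quotients with the Pedersen and Pedersen–LeBrun metrics, nor the discussion of weighted quotients of $\mathbb H\mathcal H^{1,1}$ in [BCGP, §7]. Neither is used above.
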